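\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Flat}{\operatorname{Flat}}

\title{Nonnegative Rank Two from Two Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Supermodularity and the $3\times 3$-minors of flattenings cut out the
tensors of nonnegative rank at most~$2$ from the nonnegative orthant.
We give a short, self-contained proof of this theorem of Allman,
Rhodes, Sturmfels and Zwiernik. Each summand is found by subtracting a
multiple of one slice from another until a single $2\times 2$-minor
vanishes.
\end{abstract}

\keywords{nonnegative tensor rank, supermodularity, matrix pencil}
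\subjclass[2020]{15A69, 15B48, 62H17}

\maketitle

\section{Introduction}

This article takes an elementary route to the description of the
{\em binary latent class model} by equations and inequalities. The
model consists of the mixtures of two product distributions. We shall
recover the two components of such a mixture using only linear algebra
and the intermediate value theorem.

Fix $n\geq 3$ and $d_1,\ldots,d_n\geq 2$, and write
$[d]=\{1,\ldots,d\}$. We regard a real tensor $P$ of format
$d_1\times\cdots\times d_n$ as a function on
$[d_1]\times\cdots\times[d_n]$. Its {\em nonnegative rank is at
most~$2$} when
\begin{equation}\label{eq:decomp}
P\;=\;a_1\otimes\cdots\otimes a_n\,+\,b_1\otimes\cdots\otimes b_n
\quad\hbox{with }\, a_r,b_r\in\R^{d_r}_{\geq 0}.
\end{equation}
Our goal is a new proof of the following result of Allman, Rhodes,
Sturmfels and Zwiernik \cite[Theorem~1.1]{ARSZ}.

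\begin{thm}\label{thm:main}
For a nonnegative tensor $P$ the following are equivalent:
\begin{enumerate}
\item[(i)] the nonnegative rank of $P$ is at most $2$;
\item[(ii)] $P$ is supermodular, and its flattening rank is at most $2$.
\end{enumerate}
\end{thm}

The terms in (ii) have the following meaning. For a nonempty proper
subset $S$ of $[n]$, the {\em flattening} $\Flat_S(P)$ is the matrix
with entry $P(x)$ in row $(x_r)_{r\in S}$ and column
$(x_r)_{r\notin S}$. The largest rank among these matrices is the
{\em flattening rank}. The tensor $P$ is {\em supermodular} if the sets
$[d_r]$ can be totally ordered so that
\begin{equation}\label{eq:super}
P(x)\,P(x')\;\leq\;P(x\wedge x')\,P(x\vee x')
\quad\hbox{for all }\, x,x'.
\end{equation}
Here $\wedge$ and $\vee$ are the coordinatewise minimum and maximum.
Tuples of indices will always be compared coordinatewise.

The proof in \cite{ARSZ} begins with $2\times2\times2$-tensors. That
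case combines a sign analysis of covariances, an identity for the
hyperdeterminant, a criterion of de~Silva and Lim \cite{dSL} for real
rank~$2$, and a computed prime decomposition for degenerate tensors.
Larger formats are then reached through marginalizations and
flattenings, with the help of the Four Function Theorem of Ahlswede and
Daykin \cite{AD}. Later studies of the model, such as \cite{ABE,SM},
quote the theorem, and we are not aware of a second proof. The argument
below needs none of those tools, and it treats tensors with zero
entries together with all others.

Several of our steps have precedents. The choice of two extreme slices
is the usual proof that a nonnegative matrix of rank $2$ has
nonnegative rank $2$; see Cohen and Rothblum \cite{CR}. A reduction to
two slices also occurs in \cite{ARSZ}. Reading off a decomposition from
the singular members of a matrix pencil is classical, both in latent
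structure analysis \cite{And} and for tensor rank \cite{tB}. Our
Lemma~\ref{lem:rankone} is a one-sided version of the block-diagonal
argument that ends the proof in \cite{ARSZ}, and identity
\eqref{eq:product} extends the factorizations in \cite[\S 2]{ARSZ}.
The new step is Proposition~\ref{prop:pencil}. It shows by one change
of sign that the pencil drops rank {\em before} it leaves the
nonnegative orthant. Thus the summands are real and nonnegative for the
same reason.

Section~2 proves that proposition and illustrates it on a small tensor.
Section~3 derives Theorem~\ref{thm:main} for all formats.

\section{The Case of Two Slices}

An {\em $r$-slice} of a tensor is obtained by fixing its index in
direction~$r$. In this section $P$ has format
$2\times d_2\times\cdots\times d_n$. We write its two $1$-slices as
matrices
$$
F(y,z)=P(1,y,z)\quad\hbox{and}\quad G(y,z)=P(2,y,z),
$$
with rows $y\in[d_2]$ and columns $z\in[d_3]\times\cdots\times[d_n]$.
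In this notation,
\begin{equation}\label{eq:blocks}
\Flat_{\{2\}}(P)=\begin{bmatrix}F&G\end{bmatrix}
\quad\hbox{and}\quad
\Flat_{\{1,2\}}(P)=\begin{bmatrix}F\\ G\end{bmatrix}.
\end{equation}

\begin{prop}\label{prop:pencil}
Let $P$ be nonnegative and satisfy \eqref{eq:super} for the natural
orders. Suppose that $F,G\neq0$ and that both matrices in
\eqref{eq:blocks} have rank $\leq2$. Then there are $s,t\geq0$ such
that $F-sG$ and $G-tF$ are nonnegative matrices of rank $\leq1$.
\end{prop}

\begin{proof}
Reversing all $n$ orders preserves \eqref{eq:super} and exchanges $F$
with $G$, so it is enough to find $s$. By \eqref{eq:super}, the support
of $P$ is closed under~$\vee$. It therefore has a greatest element,
which is of the form $(2,y_1,z_1)$ because $G\neq0$. Set
$$
\sigma=F(y_1,z_1)/G(y_1,z_1)\quad\hbox{and}\quad H=F-\sigma G.
$$
Then $H(y_1,z_1)=0$, and we claim that $H\geq0$. This is clear in
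positions where $G$ vanishes. Any other position satisfies
$(y,z)\leq(y_1,z_1)$, so \eqref{eq:super} for the pair $(1,y_1,z_1)$,
$(2,y,z)$ reads
$$
F(y_1,z_1)\,G(y,z)\;\leq\;F(y,z)\,G(y_1,z_1).
$$
This says that $H(y,z)\geq0$.

Next we select a minor that detects rank. The first matrix in
\eqref{eq:blocks} has rank $\leq2$, and its row $y_1$ is nonzero. Hence
its rows are spanned by row $y_1$ and some nonzero row $y_0$. Likewise,
the columns of the second matrix are spanned by column $z_1$ and some
nonzero column $z_0$. We allow $y_0=y_1$ and $z_0=z_1$. Since row $y_0$
and column $z_0$ meet the support of $P$, we have $y_0\leq y_1$ and
$z_0\leq z_1$. The linear relations among the rows of the first matrix,
and among the columns of the second, remain valid in every linear
combination $M$ of $F$ and $G$. So deleting all rows but $y_0,y_1$ and
all columns but $z_0,z_1$ does not change the rank of $M$. In
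particular, $M$ has rank $\leq1$ whenever
$$
\delta(M)\;=\;M(y_0,z_0)\,M(y_1,z_1)-M(y_0,z_1)\,M(y_1,z_0)
$$
is zero.

Now $\delta(F)\geq0$, by \eqref{eq:super} for the pair $(1,y_0,z_1)$,
$(1,y_1,z_0)$, while
$$
\delta(H)\;=\;-H(y_0,z_1)\,H(y_1,z_0)\;\leq\;0.
$$
By the intermediate value theorem, $\delta(F-sG)=0$ for some
$s\in[0,\sigma]$. The matrix $F-sG=H+(\sigma-s)G$ is nonnegative and
has rank $\leq1$.
\end{proof}

\begin{exmp}
For $P=(2,1)^{\otimes3}+(1,2)^{\otimes3}$ we find $\sigma=2/3$ and
$$
F=\begin{bmatrix}9&6\\6&6\end{bmatrix},\quad
G=\begin{bmatrix}6&6\\6&9\end{bmatrix},\quad
H=\begin{bmatrix}5&2\\2&0\end{bmatrix}.
$$
On the segment from $F$ to $H$, the determinant
$\det(F-sG)=9(2s-1)(s-2)$ falls from $18$ to $-4$. At its root $s=1/2$
we get $F-sG=\frac32\,(2,1)\otimes(2,1)$, which reveals the first
summand of~$P$. The second one appears in
$G-\frac12F=\frac32\,(1,2)\otimes(1,2)$. \qed
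\end{exmp}

\section{The General Case}

For a real tensor $Q$, let $\rho_r(Q)$ be the dimension of the span of
its $r$-slices, that is, the rank of $\Flat_{\{r\}}(Q)$. The tensor $Q$
lies in the tensor product of the column spaces of these flattenings.
Consequently, if $\rho_r(Q)\leq1$ for all $r$ with at most one
exception, then $Q$ has {\em rank $\leq1$}: it is a tensor product of
vectors. When $Q$ is also nonnegative, those vectors can be made
nonnegative by taking absolute values.

Proposition~\ref{prop:pencil} yields matrices of rank $\leq1$, whereas
we need tensors of rank $\leq1$. The next lemma closes this gap. We
prove it after the theorem.

\begin{lem}\label{lem:rankone}
Let $P$ be a real tensor of flattening rank $\leq2$ with $\rho_2(P)=2$.
Let $A$ be a linear combination of its $1$-slices, with directions
numbered $2,\ldots,n$. If $\rho_2(A)\leq1$, then the tensor $A$ has
rank~$\leq1$.
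\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i) and write $P$ as in \eqref{eq:decomp}. Each flattening is
then a sum of two matrices of rank $\leq1$. Order $[d_r]$ by increasing
polar angle of the points $(a_r(i),b_r(i))\in\R^2_{\geq0}$, giving the
origin angle $0$ and breaking ties arbitrarily. In this order,
\begin{equation}\label{eq:angle}
a_r(i)\,b_r(j)\;\geq\;a_r(j)\,b_r(i)\quad\hbox{whenever }\, i\leq j.
\end{equation}
Given $x$ and $x'$, put $u=x\wedge x'$ and $v=x\vee x'$. Let
$S=\{r:x_r\leq x'_r\}$ and $T=[n]\setminus S$. Abbreviate
$a_S(u)=\prod_{r\in S}a_r(u_r)$, and similarly for $b$, $T$ and $v$,
with empty products equal to $1$. Then
\begin{equation}\label{eq:product}
\begin{bmatrix}P(u)&P(x)\\ P(x')&P(v)\end{bmatrix}
=
\begin{bmatrix}a_S(u)&b_S(u)\\ a_S(v)&b_S(v)\end{bmatrix}
\begin{bmatrix}a_T(u)&a_T(v)\\ b_T(u)&b_T(v)\end{bmatrix}.
\end{equation}
Multiplying the inequalities \eqref{eq:angle} for $u_r\leq v_r$ over
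$S$, and over $T$, shows that both factors on the right have
nonnegative determinant. Hence so does the left side, which is
\eqref{eq:super}. This proves (ii).

Now assume (ii). If $P$ has rank $\leq1$, then (i) holds. Otherwise
$\rho_r(P)=2$ for at least two directions $r$. After renumbering
directions and indices, we have $\rho_1(P)=\rho_2(P)=2$, and
\eqref{eq:super} holds for the natural orders.

The $1$-slices of $P$ are nonnegative and span a plane. When the
nonzero ones are scaled to have entry sum $1$, they lie on a line.
Choose slices $F$ and $G$ that give the two outermost points, with $F$
preceding $G$ in~$P$. These two are linearly independent, and every
$1$-slice is a nonnegative combination of them.

The subtensor formed by $F$ and $G$ inherits \eqref{eq:super} and the
bound on the flattening rank. By Proposition~\ref{prop:pencil}, there
are $s,t\geq0$ for which
$$
A=F-sG\quad\hbox{and}\quad B=G-tF
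$$
are nonnegative and satisfy $\rho_2(A),\rho_2(B)\leq1$.
Lemma~\ref{lem:rankone}, applied to $P$, gives
$A=a_2\otimes\cdots\otimes a_n$ and $B=b_2\otimes\cdots\otimes b_n$,
and we take all factors nonnegative. Observe that
$$
(1-st)\,F\,=\,A+sB\quad\hbox{and}\quad(1-st)\,G\,=\,tA+B.
$$
Since $F$ and $G$ are independent, $A\neq0$. Thus $A+sB$ has a positive
entry, and this forces $1-st>0$. It follows that $F$ and $G$, and with
them all $1$-slices of $P$, are nonnegative combinations of $A$
and~$B$. Write the $i$-th slice as $a_1(i)A+b_1(i)B$ with
$a_1(i),b_1(i)\geq0$. Then $P=a_1\otimes A+b_1\otimes B$ is a
decomposition \eqref{eq:decomp}.
\end{proof}

The postponed lemma follows from a dimension count.

\begin{proof}[Proof of Lemma~\ref{lem:rankone}]
For $\beta\in\R^{d_2}$, let $\beta\cdot Q$ denote the linear
combination of the $2$-slices of a tensor $Q$ with
coefficients~$\beta$. The $2$-slices of $A$ satisfy more linear
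relations than those of $P$, because $\rho_2(A)<\rho_2(P)$. So we can
choose $\beta$ with $\beta\cdot A=0$ and $\beta\cdot P\neq0$.

Fix $r\geq3$ and let $W$ be the row space of $\Flat_{\{1,r\}}(P)$. Its
elements are tensors in the directions other than $1$ and $r$. The
linear map $Q\mapsto\beta\cdot Q$ is nonzero on $W$, since
$\beta\cdot P\neq0$. As $\dim W\leq2$, its kernel in $W$ has dimension
$\leq1$. Every $r$-slice of $A$ belongs to $W$, and it lies in that
kernel since $\beta\cdot A=0$. Hence $\rho_r(A)\leq1$. This now holds
for all $r=2,\ldots,n$, so $A$ has rank $\leq1$.
\end{proof}

We close with a comment on testing membership in the model. The proof
that (ii) implies (i) uses $\Flat_S(P)$ only for $|S|\leq2$. For a
nonnegative supermodular tensor it is therefore enough to check the
ranks of these $\binom{n+1}{2}$ matrices. If none exceeds $2$, then a
decomposition \eqref{eq:decomp} is obtained by linear algebra and by
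solving two equations of degree $\leq2$, one for $s$ and one for $t$.

\end{document}
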